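\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\mbf}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\mcal}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Spectral limits and minimax spectral estimation\\ for general high-dimensional linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic spectral distribution of weighted sample periodograms of a $p$-dimensional linear process observed at $n$ time points, where $p/n\to c\in(0,\infty)$. The coefficient matrices need not be commuting, Hermitian, bounded or summable, and the innovations need only a finite variance. If the average variance is bounded and the memory is $o(n)$, the spectral distribution is given by a matrix equation in the spectral density. The memory condition is necessary already for independent, identically distributed Gaussian coordinate processes. We also prove a variational formula for the log-determinant that holds uniformly in the weights and can be inverted explicitly. For simultaneously diagonalizable models it yields an estimator of the joint spectral distribution of the model matrices that requires no grid and is consistent whenever the parameter is identifiable. For regular models, including ARMA models and independent observations, the minimax rate in Wasserstein distance is shown to be $1/\log n$.
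\end{abstract}

\section{Introduction}

Panels of time series whose dimension is of the same order as their length are common in economics, climate research and neuroscience. The eigenvalues of covariance matrices and periodograms computed from such panels are systematically distorted, and two questions arise. The forward question asks for their limiting distribution. The inverse question asks which population quantities can be recovered from them, and how accurately. This paper treats both questions for linear processes
\begin{equation}\label{eq:model}
X_t=\sum_{\ell\in\mbb Z}\mbf A_\ell Z_{t-\ell},\qquad t\in\mbb Z,
\end{equation}
of dimension $p$, observed at $t=1,\ldots,n$, in the regime $c_n=p/n\to c\in(0,\infty)$.

\citet{lap15} answered the forward question for symmetrized autocovariance matrices when the $\mbf A_\ell$ are Hermitian and simultaneously diagonalizable. \citet{nap25} obtained the corresponding result for weighted integrals of the periodogram. Their Theorem~2.1 assumes simultaneous diagonalizability, finite fourth moments, Lipschitz weights, and bounds $\|\mbf A_\ell\|\le\bar\lambda_\ell$ with $\sum_\ell\ell\bar\lambda_\ell<\infty$. Without commutativity, \citet{bb16} proved the existence of limits by the moment method, and \citet{d24} treated periodograms smoothed over a shrinking band. The closest result is that of \citet{d26}, who gives deterministic equivalents with rate $n^{\varepsilon-1/2}$ for data matrices $\sum_{r\le R}\mbf A_r\mbf Z\mbf B_r$, under bounded norms, six moments and nondegeneracy conditions. This covers moving averages of fixed order with noncommuting coefficients, as well as models outside the scope of this paper. Long memory has been handled for independent coordinate processes by \citet{mp16}.

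For independent observations, consistent solutions of the inverse problem go back to \citet{e08}; see also \citet{lw15}. The bound of \citet{kv17}, optimized over the number of moments, gives a Wasserstein error of order $\log\log n/\log n$. \citet{d25} presents numerical evidence that rates faster than $1/\log n$ may be unattainable. For linear processes, Theorem~5.1 of \citet{nap25} concerns the consistency of a minimum-distance estimator when the joint spectral distribution lies on a known finite grid and a Gram matrix is positive definite. The removal of simultaneous diagonalizability and the removal of the grid are both posed there as open problems.

This paper makes three contributions.
\begin{itemize}
\item First, we characterize the spectral distribution of weighted periodograms for arbitrary coefficient matrices, arbitrary bounded weights and innovations with two moments. Long memory, growing order and unbounded norms are allowed. The single remaining memory condition cannot be dropped, although universality holds even without it.
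\item Second, we prove a variational formula for the log-determinant, uniformly over all weights, and invert it. This gives global, nonparametric consistency under the sole condition that the spectral density determines the parameter.
\item Third, we prove matching upper and lower bounds of order $1/\log n$ for the minimax risk. The same rate holds for the spectra of the symmetrized population autocovariance matrices when the coefficients do not commute.
\end{itemize}

Several ingredients are known. Our equation is a matrix Dyson equation; see \citet{hrs07} for such equations, and \citet{bbv23} and \citet{bv24} for general comparison theorems. Formulas for log-determinants of matrices with independent columns appear in \citet{hln07} and \citet{cds11}. We write the formula as a minimum, which is what makes both the proof and the inversion work. We use Lindeberg's method as in \citet{c06}. The lower bound combines moment matching \citep{cl11} with the replacement of one Haar-distributed direction at a time. The latter device was used for quantum states by \citet{w26}, and \citet{bst26} proved the matching quantum upper bound.

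Section~\ref{sec:lsd} contains the spectral limits. Section~\ref{sec:est} derives the inversion formula and the estimator, Section~\ref{sec:rates} gives consistency and rates, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Spectral distributions of weighted periodograms}\label{sec:lsd}

Write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $\av{\varphi}=(2\pi)^{-1}\int_0^{2\pi}\varphi(\theta)\,d\theta$ for the average over frequencies. The spectral density of \eqref{eq:model} is
\[
f_n=\psi\psi^*,\qquad \psi(\theta)=\sum_\ell\mbf A_\ell e^{-i\ell\theta}.
\]
For a periodic function $f$ with values in the $p\times p$ matrices, let
\[
\tn{f}=\frac1p\av{\|f\|_1},\qquad k_f=\frac1p\tr f,\qquad \omega_n(f)=\sup_{|x|\le1/n}\tn{f(\cdot+x)-f}.
\]
The innovation covariance is absorbed into the coefficients. We use the following assumptions.
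\begin{itemize}
\item[\textbf{A.1}] The $\mbf A_\ell$ are deterministic $p\times q$ matrices, where $q$ and the matrices may depend on $n$. The entries of the $Z_t$ are iid copies of a fixed variable $Z$ with $\E Z=0$ and $\E|Z|^2=1$. Either $Z$ and all $\mbf A_\ell$ are real, or $Z$ is complex with $\E Z^2=0$.
\item[\textbf{A.2}] There is a constant $\kappa$ such that $\tn{f_n}=p^{-1}\sum_\ell\|\mbf A_\ell\|_F^2\le\kappa$.
\item[\textbf{A.3}] $\omega_n(f_n)\to0$.
\end{itemize}
Assumption A.2 bounds the average variance of the coordinates. Assumption A.3 says that the memory is shorter than the sample. Indeed, by the Cauchy--Schwarz inequality and Parseval's identity,
\[
\omega_n(f_n)^2\le\frac{4\kappa}{p}\sum_\ell\min(4,\ell^2/n^2)\|\mbf A_\ell\|_F^2,
\]
so A.3 holds if $p^{-1}\sum_{|\ell|>\varepsilon n}\|\mbf A_\ell\|_F^2\to0$ for every $\varepsilon>0$. This includes stationary fractionally integrated processes, moving averages of order $o(n)$, and factor models with $\|\mbf A_\ell\|^2$ of order $p$.

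Let $\theta_t=2\pi t/n$ and $\tilde X_t=n^{-1/2}\sum_{s=1}^nX_se^{-is\theta_t}$. For a real weight function $g$, the weighted periodogram is
\[
\mbf S_g=\frac1n\sum_{t=1}^ng(\theta_t)\tilde X_t\tilde X_t^*.
\]
Denote its empirical spectral distribution (ESD) by $F_g^{(n)}$. A \emph{step function} is a function that is constant on each cell $I_t=(\theta_{t-1},\theta_t]$. Only the values $g(\theta_t)$ enter $\mbf S_g$, so nothing is lost by taking $g$ to be a step function.

\begin{theorem}\label{thm:lsd}
Suppose that \textbf{A.1}--\textbf{A.3} hold, and let $g=g_n$ be any real step functions with $|g|\le1$. For every $z\in\mbb C^+$, the equation
\begin{equation}\label{eq:T}
\mbf T=\left(\frac1{2\pi}\int_0^{2\pi}\frac{g(\theta)f_n(\theta)}{1+g(\theta)\,n^{-1}\tr\{f_n(\theta)\mbf T\}}\,d\theta-z\I\right)^{-1}
\end{equation}
has exactly one solution $\mbf T(z)$ with $\Im\mbf T\succ0$, and $p^{-1}\tr\mbf T(z)$ is the Stieltjes transform of a probability distribution $F_{g,n}$. The L\'evy distance between $F_g^{(n)}$ and $F_{g,n}$ tends to zero in probability. It tends to zero almost surely if, in addition, $g\ge0$ and, for some $C,\delta>0$ and all $n,j\ge1$,
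\begin{equation}\label{eq:tail}
\frac1p\sum_{|\ell|>j}\|\mbf A_\ell\|_F^2\le Cj^{-1-\delta}.
\end{equation}
\end{theorem}

If $f_n$ is diagonal in a fixed basis, then so is $\mbf T$. Writing its diagonal entries as $-1/\{z(1+K_j)\}$ turns \eqref{eq:T} into the system of \citet{nap25}, with $c_n$ and the empirical joint spectral distribution in place of their limits. Their summability condition implies \eqref{eq:tail} with $\delta=1$. The weights $g(\theta_t)=\cos(j\theta_t)$ give the symmetrized lag-$j$ sample autocovariance matrix, up to a perturbation of rank at most $2j$.

The next result describes what happens without A.3. A superscript $\circ$ indicates that $Z$ has been replaced by a standard Gaussian variable, real or circular complex as appropriate.

\begin{proposition}\label{prop:memory}
Suppose that \textbf{A.1} and \textbf{A.2} hold.
\begin{itemize}
\item[(a)] For weights as in Theorem~\ref{thm:lsd}, the L\'evy distance between $F_g^{(n)}$ and $\E F_g^{(n)\circ}$ tends to zero in probability.
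\item[(b)] Let $Z$ be real Gaussian, let $f_n=h_n\I$ with $\sup_n\|h_n\|_\infty<\infty$, and let $g\equiv1$. Then the L\'evy distance between $F_g^{(n)}$ and $F_{g,n}$ tends to zero in probability if and only if \textbf{A.3} holds.
\end{itemize}
\end{proposition}

Thus the spectrum is always asymptotically nonrandom and determined by the second-order structure. Equation \eqref{eq:T}, however, fails for $X_t=Z_t+Z_{t-\lfloor\varepsilon n\rfloor}$, however small $\varepsilon>0$ is.

Theorem~\ref{thm:lsd} is derived from a statement about log-determinants. Let $\chi(u)=u-1-\log u$. For bounded measurable $\phi,g\ge0$ define
\begin{equation}\label{eq:LV}
L_f(\phi)=\frac1p\log\det(\I+\av{\phi f}),\qquad
V_f(g)=\inf_{0<u\le1}\Big\{L_f(ug)+\frac1{c_n}\av{\chi(u)}\Big\},
\end{equation}
where the infimum is over measurable functions $u$. The sample quantity is
\[
\hat V_n(g)=\frac1p\log\det(\I+\mbf S_g).
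\]
Let $\mcal G_n$ be the set of step functions with values in $[0,1]$, and let $\tau(M)=\E[|Z|^2;|Z|>M]$.

\begin{theorem}\label{thm:logdet}
Suppose that \textbf{A.1} and \textbf{A.2} hold. For all integers $1\le b\le n$ and all $M\ge1$,
\[
\varepsilon_n:=\E\sup_{g\in\mcal G_n}|\hat V_n(g)-V_{f_n}(g)|
\le C\Big\{(b\,\omega_n(f_n))^{1/4}+\tau(M)^{1/2}+M^2b^{-1/4}\sqrt{\log(b+1)}\Big\},
\]
where $C$ depends only on $\kappa$ and $\sup_n n/p$. In particular, $\varepsilon_n\to0$ under \textbf{A.3}. If $\E|Z|^{2+\delta}<\infty$ and $\omega_n(f_n)=O(n^{-\delta})$ for some $\delta>0$, then $\varepsilon_n=O(n^{-\alpha})$ for some $\alpha=\alpha(\delta)>0$.
\end{theorem}

The last two claims follow by taking $b=\lfloor\min(n,\omega_n(f_n)^{-1/2})\rfloor$ and $M=b^{1/10}$. Formula \eqref{eq:LV} shows that only the eigenvalues of the matrices $\av{\phi f_n}$ matter. This gives a criterion for the existence of a limit.

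\begin{corollary}\label{cor:limit}
Suppose that \textbf{A.1} and \textbf{A.2} hold, that $\sup_n\tn{f_n(\cdot+x)-f_n}\to0$ as $x\to0$, and that the ESD of $\av{\phi f_n}$ converges weakly for every trigonometric polynomial $\phi\ge0$. Then $L(\phi)=\lim_nL_{f_n}(\phi)$ exists for all bounded measurable $\phi\ge0$. For every Riemann integrable $g\ge0$, the ESD $F_g^{(n)}$ converges weakly in probability, and almost surely under \eqref{eq:tail}, to the distribution $F_g$ determined by
\begin{equation}\label{eq:limit}
\int\log(1+sx)\,dF_g(x)=\inf_{0<u\le1}\Big\{L(sug)+\frac1c\av{\chi(u)}\Big\},\qquad s>0.
\end{equation}
\end{corollary}

The assumptions of \citet[Theorem~2.1]{nap25} imply those of the corollary, including \eqref{eq:tail}, after conditioning on the coefficient matrices.

\section{Estimation procedure}\label{sec:est}

The map from $L_f$ to $V_f$ is an infimal convolution in the variable $\log g$. It can be undone by a maximization.

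\begin{proposition}\label{prop:inv}
Let $f$ be a spectral density, and let $\phi\ge0$ be bounded with $c_n\phi k_f\le1/2$. Then
\begin{equation}\label{eq:inv}
L_f(\phi)=\max_{1/2\le u\le1}\Big\{V_f(\phi/u)-\frac1{c_n}\av{\chi(u)}\Big\}.
\end{equation}
If $f$ and $\phi$ are step functions, the maximum is attained at a step function.
\end{proposition}

No loss of accuracy occurs in this inversion. To make this precise, let
\[
D_n(f,f')=\sup_{g\in\mcal G_n}|V_f(g)-V_{f'}(g)|.
\]

\begin{proposition}\label{prop:stab}
There is an absolute constant $C$ such that, for all spectral densities $f,f'$ and all measurable $\phi$ with $0\le\phi\le1/2$ and $c_n\phi(k_f+k_{f'})\le1/4$,
\[
|L_f(\phi)-L_{f'}(\phi)|\le D_n(f,f')+C\{\omega_n(f)+\omega_n(f')\}.
\]
\end{proposition}

Let $\mcal F_n$ be a class of spectral densities containing $f_n$. Following the minimum-distance principle of \citet{e08} and \citet{nap25}, but with log-determinants in place of Stieltjes transforms, we choose $\hat f\in\mcal F_n$ such that
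\begin{equation}\label{eq:est}
\sup_{g\in\mcal G_n}|\hat V_n(g)-V_{\hat f}(g)|\le\inf_{f\in\mcal F_n}\sup_{g\in\mcal G_n}|\hat V_n(g)-V_f(g)|+\frac1n.
\end{equation}
A measurable choice is the first admissible element of a countable $\tn{\cdot}$-dense subset of $\mcal F_n$. The triangle inequality gives
\begin{equation}\label{eq:oracle}
\E D_n(\hat f,f_n)\le2\varepsilon_n+1/n.
\end{equation}

The main example is the simultaneously diagonalizable model.
\begin{itemize}
\item[\textbf{B.1}] The set $\mbb K\subset\mbb R^m$ is compact, and $\lambda\mapsto h_\lambda$ is a continuous map from $\mbb K$ to the nonnegative functions in $L^1[0,2\pi]$, with $h_\lambda$ even in the real case. The class $\mcal F_n$ consists of all $\mbf U\diag(h_{\lambda_1},\ldots,h_{\lambda_p})\mbf U^*$ with $\lambda_j\in\mbb K$ and $\mbf U$ unitary.
\end{itemize}
In an ARMA model, $\lambda_j$ collects the $j$th eigenvalues of the coefficient matrices and of the innovation covariance. The target is the joint spectral distribution $F_p=p^{-1}\sum_j\delta_{\lambda_j}$. Since
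\[
L_{f_n}(\phi)=\int\log(1+\av{\phi h_\lambda})\,dF_p(\lambda),
\]
the criterion in \eqref{eq:est} does not involve $\mbf U$. We write $\hat F$ for the joint spectral distribution of $\hat f$. Because $\{h_\lambda\}$ is compact in $L^1$, Assumptions A.2 and A.3 hold uniformly over $\mcal F_n$.

\section{Consistency and minimax rates}\label{sec:rates}

Let $W_1$ be the Wasserstein distance. The risk of an estimator $\tilde F$ is
\[
R_n(\tilde F)=\sup\E W_1(\tilde F,F_p),
\]
where the supremum is over all processes that satisfy A.1, with the given law of $Z$, and have $f_n\in\mcal F_n$.

\subsection{Necessary and sufficient condition for consistency}

\begin{theorem}\label{thm:cons}
Suppose that \textbf{A.1} and \textbf{B.1} hold. If $\lambda\mapsto h_\lambda$ is injective, then $R_n(\hat F)\to0$. If it is not injective and $Z$ is standard Gaussian, then no estimator has risk tending to zero.
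\end{theorem}

In particular, if $F_p$ converges weakly to any distribution on $\mbb K$, discrete or not, then $\hat F$ converges to it in probability. The functions $h_\lambda$ need not be linearly independent.

\subsection{The optimal rate}

The first of the following conditions is used for the upper bound, and the second for the lower bound.
\begin{itemize}
\item[\textbf{B.2}] There are constants $C,H,\delta>0$ and measurable functions $\phi_1,\ldots,\phi_d$ with values in $[0,1]$ such that, for all $\lambda,\lambda'\in\mbb K$, all $i$ and all $x$,
\[
\av{|h_\lambda(\cdot+x)-h_\lambda|}\le C|x|^\delta,\qquad \phi_ih_\lambda\le H,\qquad
|\lambda-\lambda'|\le C\max_i|\av{\phi_i(h_\lambda-h_{\lambda'})}|.
\]
\item[\textbf{B.3}] The set $\mbb K$ contains a segment $\lambda_0+a\mbf e$, $|a|\le a_0$, with $a_0>0$, $|\mbf e|=1$ and $\av{h_{\lambda_0}}>0$, on which $h_{\lambda_0+a\mbf e}=h_{\lambda_0}(1+\sum_{j\ge1}a^jb_j)$ for real functions $b_j$ with $\|b_j\|_\infty\le C^j$.
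\end{itemize}

\begin{theorem}\label{thm:rate}
Suppose that \textbf{A.1} and \textbf{B.1} hold.
\begin{itemize}
\item[(a)] If \textbf{B.2} holds and $\E|Z|^{2+\delta}<\infty$ for some $\delta>0$, then $R_n(\hat F)=O(1/\log n)$.
\item[(b)] If \textbf{B.3} holds and $Z$ is real Gaussian, then $\liminf_n\,(\log n)\inf_{\tilde F}R_n(\tilde F)>0$, where the infimum is over all estimators. The same bound holds for estimating only the marginal of $F_p$ in the direction $\mbf e$.
\end{itemize}
\end{theorem}

Without commutativity there is no joint spectral distribution, but the spectra of the matrices $\av{\phi f_n}$ can still be estimated. Write $F^{\mbf M}$ for the ESD of a Hermitian matrix $\mbf M$.

\begin{theorem}\label{thm:nc}
Fix $H,\delta>0$, and let $\mcal F_n$ consist of all spectral densities with $\|f(\theta)\|\le H$ for all $\theta$ and $\omega_n(f)\le Hn^{-\delta}$. If \textbf{A.1} holds and $\E|Z|^{2+\delta}<\infty$, then, uniformly over $f_n\in\mcal F_n$,
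\[
\E\sup_{-1\le\phi\le1}W_1\big(F^{\av{\phi\hat f}},F^{\av{\phi f_n}}\big)=O(1/\log n).
\]
For real Gaussian $Z$ no estimator attains a faster rate, even for $\phi\equiv1$.
\end{theorem}

The choice $\phi(\theta)=\cos(j\theta)$ gives the symmetrized population autocovariance matrix at lag $j$. The bound holds simultaneously for all lags.

\subsection{Special cases}

\subsubsection{Independent observations}
Take $h_\lambda\equiv\lambda$, and let $\mbb K\subset[0,\infty)$ be a nondegenerate interval. Then B.2 holds with $\phi_1\equiv1$, and B.3 holds at any interior point. The minimax rate for the population spectrum of a Gaussian sample is therefore $1/\log n$. This removes the factor $\log\log n$ from the bound of \citet{kv17} and proves, in Wasserstein distance, the limitation suggested by \citet{d25}.

\subsubsection{Autoregressive processes}
Let $\mbb K$ be a compact set of causal AR$(r)$ parameters $(\alpha_1,\ldots,\alpha_r,\sigma^2)$ with $\sigma^2>0$. The Yule--Walker equations express the parameter as a smooth function of the autocovariances at lags $0,\ldots,r$. Hence B.2 holds with the functions $(1+\cos j\theta)/2$, $0\le j\le r$. The density is analytic in the parameter, uniformly in $\theta$, so B.3 holds on every short segment in $\mbb K$. If $\mbb K$ has an interior point, the minimax rate is $1/\log n$ for the joint distribution and for each marginal.

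\subsubsection{ARMA and fractionally integrated processes}
Let
\[
h_\lambda(\theta)=\sigma^2|1-e^{i\theta}|^{-2\mathsf d}\,|\vartheta(e^{i\theta})/\varphi(e^{i\theta})|^2,
\]
where $\varphi$ and $\vartheta$ are real polynomials of given orders with constant term one. Let $\mbb K$ be a compact set on which $\sigma^2>0$ and $|\mathsf d|<1/2$, and on which the polynomials are coprime, have no zeros in the closed unit disc, and have leading coefficients that do not both vanish. The first bound in B.2 holds for small $\delta$.

The map $\lambda\mapsto h_\lambda|_{[1,2]}$ is continuously differentiable into $C[1,2]$, and both the map and its derivative are injective. To see this, note that an identity on $[1,2]$ extends to $(0,2\pi)$ by analyticity. The behavior at zero then determines $\mathsf d$, the mean of $\log h_\lambda$ determines $\sigma^2$, and coprimality determines the polynomials. The same three steps apply to the derivative of $\log h_\lambda$. Consequently the quotients $(h_\lambda-h_{\lambda'})/|\lambda-\lambda'|$ have a compact closure in $C[1,2]$ that does not contain zero. Finitely many indicators of subintervals of $[1,2]$ separate this set from zero, which gives B.2. Condition B.3 holds on short segments along which $\mathsf d$ is constant.

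\section{Conclusion}\label{sec:concl}

The spectral equation for weighted periodograms needs neither commuting coefficients nor summability nor moments beyond the variance. Its variational form shows that the inverse problem is solvable whenever the parameter is identifiable, and the optimal rate for regular models is $1/\log n$.

Some questions remain. We do not determine the constant in the minimax rate or its dependence on $c$, and we do not study algorithms for \eqref{eq:est}. Our consistency statement is in mean rather than almost sure. The necessity of A.3 is proved only for the class in Proposition~\ref{prop:memory}(b). When A.3 fails we prove universality, but we give no equation for the spectrum.

\appendix
\section{Proofs}

Throughout, $C$ denotes constants that do not depend on $n$ or on the process within the class considered. We write $\mbb H=\{w\in\mbb C:\Re w>0\}$.

\subsection{Preliminaries}

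Let $\Lambda(\mbf M)=p^{-1}\log\det(\I+\mbf M)$. For $\mbf M,\mbf M'\succeq0$ and an orthogonal projection $\mbf P$ of corank $r$,
\begin{equation}\label{eq:Lam}
|\Lambda(\mbf M)-\Lambda(\mbf M')|\le\frac1p\|\mbf M-\mbf M'\|_1,\qquad
0\le\Lambda(\mbf M)-\Lambda(\mbf P\mbf M\mbf P)\le\frac1p\sqrt{r\tr\mbf M}.
\end{equation}
The first bound follows by differentiating along the segment. For the second, interlacing bounds the difference by the contribution of the $r$ largest eigenvalues, and $\log(1+x)\le\sqrt x$. Since $u\le1$ in \eqref{eq:LV}, the first bound gives
\begin{equation}\label{eq:Vlip}
\max\{|L_f(g)-L_{f'}(g')|,\ |V_f(g)-V_{f'}(g')|\}\le\tn{gf-g'f'}.
\end{equation}

For $p\times n$ matrices let $\mcal L(\mbf Y)=\Lambda(\mbf Y\mbf Y^*)$. Then
\begin{equation}\label{eq:deriv}
\|\nabla\mcal L\|_F\le p^{-1/2},\qquad
|\partial_{\mbf B}^2\mcal L|\le\frac2p\|\mbf B\|_F^2,\qquad
|\partial_{\mbf B}^3\mcal L|\le\frac4p\|\mbf B\|_F^2\|\mbf B\|.
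\end{equation}
Indeed, $\nabla\mcal L=2p^{-1}(\I+\mbf Y\mbf Y^*)^{-1}\mbf Y$. Moreover $p\mcal L(\mbf Y)=\log\det(\I+\hat{\mbf Y})$ for the skew-Hermitian matrix $\hat{\mbf Y}=\left(\begin{smallmatrix}0&\mbf Y\\-\mbf Y^*&0\end{smallmatrix}\right)$. Hence $p\,\partial_{\mbf B}^j\mcal L=\pm(j-1)!\tr[\{(\I+\hat{\mbf Y})^{-1}\hat{\mbf B}\}^j]$, and $\|(\I+\hat{\mbf Y})^{-1}\|\le1$.

\begin{lemma}\label{lem:jensen}
Let $\mbf N\succ0$, let $\mbf Q\succeq0$ be an integrable matrix function on a measure space, and put $\mbf M=\mbf N+\int\mbf Q$. If $r>0$ and $(r+|\log r|)\tr\mbf Q$ is integrable, then
\[
\log\det\Big(\mbf N+\int r\mbf Q\Big)\ge\log\det\mbf M+\int\tr(\mbf Q\mbf M^{-1})\log r.
\]
\end{lemma}

\begin{proof}
Conjugating by $\mbf M^{-1/2}$, we may assume $\mbf M=\I$. If $x$ is a unit eigenvector of $\mbf N+\int r\mbf Q$, its eigenvalue $x^*\mbf Nx+\int r\,x^*\mbf Qx$ is an average of $1$ and the values of $r$. By Jensen's inequality its logarithm is at least $\int x^*\mbf Qx\log r$. Sum over an orthonormal eigenbasis.
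\end{proof}

\subsection{The deterministic equation}

Fix $n$ and a spectral density $f$. For $w\in\mbb H$ and a bounded function $\gamma$ with $\Re\gamma\ge0$, define
\[
e_{\mbf T}=\frac1n\tr(f\mbf T),\qquad a_{\mbf T}=\frac{\gamma}{1+\gamma e_{\mbf T}},\qquad
\Phi(\mbf T)=(w\I+\av{a_{\mbf T}f})^{-1}.
\]

\begin{lemma}\label{lem:eq}
The map $\Phi$ has exactly one fixed point with $\Re\mbf T\succ0$. It satisfies $\|\mbf T\|\le1/\Re w$, is holomorphic in $w$, and $w\mbf T\to\I$ as $w\to+\infty$. It is positive definite if $w>0$ and $\gamma\ge0$. If $\gamma=w_1g_++w_2g_-$ with bounded $g_\pm\ge0$, it is holomorphic in $(w,w_1,w_2)\in\mbb H^3$ and continuous in $(w_1,w_2)\in\overline{\mbb H}^2$.
\end{lemma}

\begin{proof}
Frequencies with $\gamma f=0$ do not contribute and are ignored. At the others, $\Re\mbf T\succ0$ implies $\Re e_{\mbf T}>0$, and $a_{\mbf T}=(\gamma^{-1}+e_{\mbf T})^{-1}$. Therefore
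\begin{equation}\label{eq:a}
|a_{\mbf T}|\le1/\Re e_{\mbf T},\qquad \Re a_{\mbf T}\ge|a_{\mbf T}|^2\Re e_{\mbf T},\qquad
a_{\mbf T'}-a_{\mbf T}=a_{\mbf T}a_{\mbf T'}(e_{\mbf T}-e_{\mbf T'}).
\end{equation}
Thus $a_{\mbf T}f$ is bounded, $\Phi$ preserves $\{\Re\mbf T\succ0\}$, and $\|\Phi(\mbf T)\|\le1/\Re w$.

\emph{Existence.} Let $\beta=\|\gamma\|_\infty\av{\tr f}$ and let $w>8\beta$ be real. On the ball $\|w\mbf T-\I\|\le1/2$ we have $|e_{\mbf T}-e_0|\le e_0/2$, where $e_0=\tr f/(nw)$. Hence $|\arg e_{\mbf T}|\le\pi/6$ and $|a_{\mbf T}|\le2|\gamma|$. It follows that $\|w\Phi(\mbf T)-\I\|\le2\beta/w$, so $\Phi$ preserves the ball. By \eqref{eq:a}, $|a_{\mbf T}-a_{\mbf T'}|\le4|\gamma|w\|\mbf T-\mbf T'\|$ on the ball, so $\Phi$ is a contraction there with constant $4\beta/w\le1/2$.

The iterates of $\Phi$ started at $\I/w$ are holomorphic in $w\in\mbb H$ and locally bounded, and they converge for large real $w$. By Vitali's theorem they converge on $\mbb H$, to $\mbf T$ say. For $x\ne0$, the harmonic function $\Re x^*\mbf Tx$ is nonnegative, and positive for large real $w$. It is therefore positive on $\mbb H$, and $\mbf T$ is a fixed point by dominated convergence. Positive definiteness and joint holomorphy are inherited from the iterates. Continuity in $(w_1,w_2)$ holds for large real $w$ by the uniform contraction property, and then for all $w$ by Vitali's theorem.

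\emph{Uniqueness.} Let $\mbf T,\mbf T'$ be fixed points, with associated functions $a,e$ and $a',e'$. Put $\Delta=\sup_\theta|e-e'|/(\Re e\,\Re e')^{1/2}$, which is finite. By \eqref{eq:a}, $\mbf T-\mbf T'=\mbf T\av{aa'(e-e')f}\mbf T'$. For $f_0=f(\theta_0)$, the Cauchy--Schwarz inequality and \eqref{eq:a} give
\[
|e-e'|(\theta_0)\le\Delta\Big[\frac1n\tr\big(f_0\mbf T\av{(\Re a)f}\mbf T^*\big)\Big]^{1/2}
\Big[\frac1n\tr\big(f_0\mbf T'^*\av{(\Re a')f}\mbf T'\big)\Big]^{1/2}.
\]
Now $\mbf T\av{(\Re a)f}\mbf T^*=\Re\mbf T-(\Re w)\mbf T\mbf T^*\preceq(1-\varepsilon)\Re\mbf T$ for some $\varepsilon>0$, and likewise for $\mbf T'$. Hence $\Delta\le(1-\varepsilon)\Delta$, so $\Delta=0$ and $\mbf T=\mbf T'$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $w>0$ and $\gamma\ge0$, and let $\mbf T$ be the fixed point. Then $u_*=1/(1+\gamma e_{\mbf T})$ minimizes
\[
\log\det(w\I+\av{u\gamma f})+n\av{\chi(u)}
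\]
over all measurable $u$ with $0<u\le1$.
\end{lemma}

\begin{proof}
We have $\mbf T^{-1}=w\I+\av{u_*\gamma f}$ and $\tr(u_*\gamma f\mbf T)=n(1-u_*)$. The function $\log u_*$ is integrable, and we may assume that $\log u$ is too. Put $r=u/u_*$. By Lemma~\ref{lem:jensen}, the value at $u$ exceeds the value at $u_*$ by at least
\[
n\av{(1-u_*)\log r+u_*(r-1)-\log r}=n\av{u_*\chi(r)}\ge0.\qedhere
\]
\end{proof}

In particular, if $f$ and $g$ are step functions, the infimum defining $V_f(g)$ is attained at a step function.

\subsection{Gaussian columns}

\begin{lemma}\label{lem:gauss}
Let $\xi_1,\ldots,\xi_n\in\mbb C^p$ have centered, jointly Gaussian real and imaginary parts, with $\E\xi_s\xi_t^*=\delta_{st}\I$. Suppose that they split into independent groups of at most two vectors. Let $y_t=\mbf C_t\xi_t$ and $\mbf F_t=\mbf C_t\mbf C_t^*$, where the $\mbf C_t$ are deterministic and $\|\mbf F_t\|\le\rho$. Then
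\[
\bigg|\E\log\det\Big(\I+\sum_ty_ty_t^*\Big)-\min_{u_t>0}\Big\{\log\det\Big(\I+\sum_tu_t\mbf F_t\Big)+\sum_t\chi(u_t)\Big\}\bigg|\le3\rho\sum_t\tr\mbf F_t.
\]
\end{lemma}

\begin{proof}
For $\mbf N\succeq\I$ and a set $\mcal I$ of indices, let
\[
\mcal V_{\mcal I}(\mbf N)=\min_{u_t>0}\Big\{\log\det\Big(\mbf N+\sum_{t\in\mcal I}u_t\mbf F_t\Big)+\sum_{t\in\mcal I}\chi(u_t)\Big\}.
\]
The minimum exists because $\chi$ tends to infinity at $0$ and $\infty$. With $\mbf M=\mbf N+\sum_{\mcal I}u_t\mbf F_t$, a minimizer satisfies $u_t\tr(\mbf F_t\mbf M^{-1})=1-u_t$, so that $u_t\le1$. Let $\pi$ be a group disjoint from $\mcal I$, and put $\mbf H=\sum_{t\in\pi}y_ty_t^*$. We show that
\begin{equation}\label{eq:step}
|\E\mcal V_{\mcal I}(\mbf N+\mbf H)-\mcal V_{\mcal I\cup\pi}(\mbf N)|\le3\rho\sum_{t\in\pi}\tr\mbf F_t.
\end{equation}
The lemma follows by applying \eqref{eq:step} to one group after another, conditionally on the groups already included in $\mbf N$.

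For a deterministic $\mbf M\succeq\I$, put $e_t=\tr(\mbf F_t\mbf M^{-1})$ and $\mbf Q=(y_s^*\mbf M^{-1}y_t)_{s,t\in\pi}$. Then $\log\det(\mbf M+\mbf H)-\log\det\mbf M=\log\det(\I+\mbf Q)$ and $\E\mbf Q=\diag(e_t)$. Isserlis' formula gives
\[
\E\|\mbf Q-\E\mbf Q\|_F^2\le2\sum_{s,t\in\pi}\|\mbf C_s^*\mbf M^{-1}\mbf C_t\|_F^2\le4\rho\sum_\pi\tr\mbf F_t.
\]
By concavity and a second-order Taylor expansion,
\begin{equation}\label{eq:Q}
0\le\sum_\pi\log(1+e_t)-\E\log\det(\I+\mbf Q)\le2\rho\sum_\pi\tr\mbf F_t.
\end{equation}
We also use the identity $\min_{u>0}\{ue+\chi(u)\}=\log(1+e)$.

\emph{Upper bound.} Let $u$ be a minimizer for $\mcal V_{\mcal I\cup\pi}(\mbf N)$. Put $\mbf M=\mbf N+\sum_{\mcal I}u_t\mbf F_t$, $\mbf M'=\mbf M+\sum_\pi u_t\mbf F_t$ and $e_t'=\tr(\mbf F_t\mbf M'^{-1})$. By concavity, $\log\det\mbf M'-\log\det\mbf M\ge\sum_\pi u_te_t'$. Hence
\[
\mcal V_{\mcal I\cup\pi}(\mbf N)\ge\log\det\mbf M+\sum_{\mcal I}\chi(u_t)+\sum_\pi\log(1+e_t').
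\]
Using $(u_t)_{t\in\mcal I}$ as a trial point, \eqref{eq:Q} bounds $\E\mcal V_{\mcal I}(\mbf N+\mbf H)$ from above by the same expression with $e_t$ in place of $e_t'$. Since $\mbf M'\preceq(1+2\rho)\mbf M$, we have $e_t-e_t'\le2\rho e_t'\le2\rho\tr\mbf F_t$. This proves one half of \eqref{eq:step}.

\emph{Lower bound.} Now let $u$ be a minimizer for $\mcal V_{\mcal I}(\mbf N)$, and put $\mbf M=\mbf N+\sum_{\mcal I}u_t\mbf F_t$. By concavity,
\begin{equation}\label{eq:lower1}
\mcal V_{\mcal I\cup\pi}(\mbf N)\le\mcal V_{\mcal I}(\mbf N)+\sum_\pi\log(1+e_t).
\end{equation}
The matrix $\mbf D=\mbf M^{-1}-(\mbf M+\mbf H)^{-1}$ satisfies $0\preceq\mbf D\preceq\I$ and has rank at most two. Thus the numbers $d_t=u_t\tr(\mbf F_t\mbf D)$, $t\in\mcal I$, satisfy
\[
0\le d_t\le2\rho u_t,\qquad \sum_{\mcal I}d_t\le\tr(\mbf M\mbf D)\le\tr\mbf H.
\]
Also $u_t\tr\{\mbf F_t(\mbf M+\mbf H)^{-1}\}=1-u_t-d_t$. By Lemma~\ref{lem:jensen}, the objective of $\mcal V_{\mcal I}(\mbf N+\mbf H)$ at any point $(r_tu_t)$ is at least
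\[
\mcal V_{\mcal I}(\mbf N)+\log\det(\I+\mbf Q)+\sum_{\mcal I}\{u_t\chi(r_t)-d_t\log r_t\}.
\]
The term in braces is nonnegative for $r_t\le1$. For $r_t>1$ we have $\chi(r_t)\ge(\log r_t)^2/2$, so the term is at least $-d_t^2/(2u_t)\ge-\rho d_t$. Therefore
\[
\mcal V_{\mcal I}(\mbf N+\mbf H)\ge\mcal V_{\mcal I}(\mbf N)+\log\det(\I+\mbf Q)-\rho\tr\mbf H.
\]
Taking expectations and using \eqref{eq:Q} and \eqref{eq:lower1} completes the proof of \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logdet}}

Write $f=f_n$, $\omega=\omega_n(f)$, $\rho=b^{-1/2}$ and $\mbf G=\diag(g(\theta_t)^{1/2})$. Since $\varepsilon_n\le2\kappa$, we may assume $b\omega\le1$. By subadditivity,
\begin{equation}\label{eq:mod}
\tn{f(\cdot+x)-f}\le\min\{2\kappa,(1+n|x|)\omega\}\le\{2\kappa\omega(1+n|x|)\}^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: Localization in frequency.} Partition the cells into blocks of between $b$ and $2b$ consecutive cells. Let $f^b$ be the blockwise average of $f$, and let $f_t$ be its value on $I_t$. By \eqref{eq:mod}, $\tn{f-f^b}\le C(b\omega)^{1/2}$.

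Append $p$ further iid coordinates to each $Z_t$, and $p$ zero columns to $\psi$. Let $\mbf W(\theta)$ consist of the block $(f^+)^{1/2}\psi$ in the original columns, where $f^+$ is the pseudoinverse, and of the projection onto $\ker f$ in the new ones. Then $\mbf W\mbf W^*=\I$ and $\psi=f^{1/2}\mbf W$. For a square integrable matrix function $\varphi=\sum_s\varphi_se^{is\theta}$, put $\mcal J(\varphi)=\sum_s\varphi_sZ_s$, so that $\E\mcal J(\varphi)\mcal J(\varphi')^*=\av{\varphi\varphi'^*}$. The functions $\mcal D_t(\theta)=n^{-1/2}\sum_{s=1}^ne^{is(\theta-\theta_t)}$ are orthonormal, and $\tilde X_t=\mcal J(\mcal D_t\psi)$. Define $\xi_t=\mcal J(\mcal D_t\mbf W)$. Then $\E\xi_s\xi_t^*=\delta_{st}\I$. In the complex case $\E\xi_s\xi_t^T=0$. In the real case $\mbf W(-\theta)=\overline{\mbf W(\theta)}$, so $\xi_{n-t}=\bar\xi_t$, with indices modulo $n$.

The inequality $\|\mbf M^{1/2}-\mbf M'^{1/2}\|_F^2\le\|\mbf M-\mbf M'\|_1$ for $\mbf M,\mbf M'\succeq0$ \citep{ps70} gives
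\[
\E\|\tilde X_t-f_t^{1/2}\xi_t\|^2\le\av{|\mcal D_t|^2\|f-f_t\|_1}.
\]
Bound $\|f(\theta)-f_t\|_1$ by $\|f(\theta)-f(\theta')\|_1+\|f(\theta')-f_t\|_1$, and average over $\theta'\in I_t$. For such $\theta'$ and $|x|\le\pi$ we have $|\mcal D_t(\theta'+x)|^2\le Cn/(1+n^2x^2)$. By \eqref{eq:mod},
\[
\frac1{np}\sum_t\E\|\tilde X_t-f_t^{1/2}\xi_t\|^2
\le C\int_{-\pi}^\pi\frac{n\,\tn{f(\cdot+x)-f}}{1+n^2x^2}\,dx+\tn{f-f^b}\le C(b\omega)^{1/2}.
\]
Let $\mbf Y_1$ have columns $n^{-1/2}f_t^{1/2}\xi_t$. By \eqref{eq:deriv} and \eqref{eq:Vlip},
\[
\E\sup_g|\hat V_n(g)-\mcal L(\mbf Y_1\mbf G)|+\sup_g|V_f(g)-V_{f^b}(g)|\le C(b\omega)^{1/4}.
\]

\medskip\noindent\emph{Step 2: Removal of large eigenvalues.} Let $\mbf P$ project onto the orthogonal complement of all eigenvectors of the $f_t$ whose eigenvalues exceed $\rho n$. Each block contains at least $b$ equal matrices $f_t$, so the corank of $\mbf P$ is at most $\sum_t\tr f_t/(b\rho n)\le\kappa\rho p$. Put $\mbf Y=\mbf P\mbf Y_1$ and $f'=\mbf Pf^b\mbf P$. By \eqref{eq:Lam},
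\[
\E\sup_g|\mcal L(\mbf Y_1\mbf G)-\mcal L(\mbf Y\mbf G)|+\sup_g|V_{f^b}(g)-V_{f'}(g)|\le2\kappa\sqrt\rho.
\]
Enumerate the scalar innovations as $(Z_a)$ and write $\mbf Y=\sum_aZ_a\mbf B_a$. The linear map from $(Z_a)$ to $(\xi_t)$ has norm one, and $\|\mbf Pf_t\mbf P\|\le\rho n$. Hence
\begin{equation}\label{eq:B}
\sum_a\|\mbf B_a\|_F^2\le\kappa p,\qquad \Big\|\sum_az_a\mbf B_a\Big\|_F^2\le\rho\sum_a|z_a|^2\quad\text{for all }(z_a)\in\ell^2.
\end{equation}
In particular $\|\mbf B_a\|_F^2\le\rho$. In the next two steps we may assume that only finitely many $\mbf B_a$ are nonzero, since $\mcal L$ is Lipschitz and the series converges in $L^2$.

\medskip\noindent\emph{Step 3: The mean.} Replace the $Z_a$ by $Z_a^\circ$ one at a time. The real and imaginary parts of the two variables have the same first and second moments. By \eqref{eq:deriv}, the remainder of the second-order Taylor expansion in $Z_a$ is at most $Cp^{-1}\|\mbf B_a\|_F^2|Z_a|^2\min(1,\sqrt\rho|Z_a|)$. Summing over $a$ gives
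\begin{equation}\label{eq:lind}
|\E\mcal L(\mbf Y\mbf G)-\E\mcal L(\mbf Y^\circ\mbf G)|\le C\{\tau(M)+M\sqrt\rho\}.
\end{equation}
For Gaussian innovations the groups $\{\xi_t,\xi_{n-t}\}$ are independent. Lemma~\ref{lem:gauss}, applied with $\mbf F_t=g(\theta_t)\mbf Pf_t\mbf P/n$, gives $|\E\mcal L(\mbf Y^\circ\mbf G)-V_{f'}(g)|\le3\kappa\rho$.

\medskip\noindent\emph{Step 4: Uniform concentration.} Let $Z_a'$ be the centered version of $Z_a\mbb I\{|Z_a|\le M\}$, and put $\mbf Y'=\sum_aZ_a'\mbf B_a$. Then $\E\|\mbf Y-\mbf Y'\|_F^2\le\kappa p\,\tau(M)$, so
\[
\E\sup_g|\mcal L(\mbf Y\mbf G)-\mcal L(\mbf Y'\mbf G)|\le C\tau(M)^{1/2}.
\]
We use the following inequality \citep[Theorem~6.7]{blm13}. Let $\Xi$ be a function of independent variables, and let $\Delta_a$ be the largest change in $\Xi$ that can be produced at the current point by altering the $a$th variable. If $\sum_a\Delta_a^2\le v$ at every point, then $\mbb P(|\Xi-\E\Xi|>x)\le2e^{-x^2/(2v)}$.

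Take $\Xi=\mcal L(\mbf Y'\mbf G)$, and let $\nabla$ be its gradient with respect to $\mbf Y'$. By \eqref{eq:deriv},
\[
\Delta_a\le2M|\tr(\nabla^*\mbf B_a)|+4M^2\|\mbf B_a\|_F^2/p.
\]
By \eqref{eq:B} and duality, $\sum_a|\tr(\nabla^*\mbf B_a)|^2\le\rho/p$, and also $\sum_a\|\mbf B_a\|_F^4\le\kappa\rho p$. So we may take $v=CM^4\rho/p$. There are $(b+1)^n$ weights with values in $\{0,1/b,\ldots,1\}$. The expected maximum of $|\Xi-\E\Xi|$ over these weights is therefore at most $CM^2\{\rho\log(b+1)\}^{1/2}$. By \eqref{eq:Lam}, rounding $g$ to this set changes $\mcal L(\mbf Y\mbf G)$ by at most $\|\mbf Y\|_F^2/(bp)$, which has mean at most $\kappa/b$. It changes $V_{f'}(g)$ by at most $\kappa/b$. Adding the errors from Steps 1--4 proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lsd}}

With $w=-iz$ and $\gamma=ig$, a matrix $\mbf T$ is a fixed point of $\Phi$ if and only if $i\mbf T$ solves \eqref{eq:T}. Lemma~\ref{lem:eq} therefore gives existence and uniqueness. It also shows that $p^{-1}\tr\mbf T(z)$ maps $\mbb C^+$ holomorphically into itself and that $-iy\,p^{-1}\tr\mbf T(iy)\to1$ as $y\to\infty$. This function is thus the Stieltjes transform of a probability distribution.

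Let $g_\pm$ be the positive and negative parts of $g$. For $\mbf w=(w,w_1,w_2)\in\mbb H\times\overline{\mbb H}^2$, put $\gamma=w_1g_++w_2g_-$ and
\[
\hat s_n(\mbf w)=\frac1p\tr(w\I+w_1\mbf S_{g_+}+w_2\mbf S_{g_-})^{-1},\qquad s_n(\mbf w)=\frac1p\tr\mbf T,
\]
where $\mbf T$ is the fixed point of Lemma~\ref{lem:eq}. Both functions are bounded by $1/\Re w$.

\medskip\noindent\emph{Step 1: Positive arguments.} Let $\mbf w\in(0,\infty)^3$. For $x>0$ put
\[
\hat{\mcal U}(x)=\frac1p\log\det(x\I+\mbf S_\gamma),\qquad \mcal U(x)=\log x+V_{f_n}(\gamma/x).
\]
Theorem~\ref{thm:logdet}, applied to a constant multiple of the process, gives $\hat{\mcal U}(x)-\mcal U(x)\to0$ in probability. Inserting the minimizer of Lemma~\ref{lem:var} and using the concavity of $\log\det$, we get
\[
\mcal U(x)\le\mcal U(w)+(x-w)s_n(\mbf w).
\]
For $|x-w|\le w/2$, Taylor's theorem gives
\[
\hat{\mcal U}(x)\ge\hat{\mcal U}(w)+(x-w)\hat s_n(\mbf w)-2(x-w)^2/w^2.
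\]
Taking $x=w\pm\varepsilon$ yields $|\hat s_n(\mbf w)-s_n(\mbf w)|\le2\varepsilon/w^2+o_P(1)$ for every small $\varepsilon$. Hence $\hat s_n(\mbf w)-s_n(\mbf w)\to0$ in probability.

\medskip\noindent\emph{Step 2: Continuation.} Every subsequence has a further subsequence along which this convergence holds almost surely at all positive rational points. By Vitali's theorem it then holds on $\mbb H^3$. So $\hat s_n-s_n\to0$ in probability at each point of $\mbb H^3$.

\medskip\noindent\emph{Step 3: The boundary.} Since $\E\tr\mbf S_{|g|}\le\kappa p$, the resolvent identity gives
\begin{equation}\label{eq:lipw}
\E|\hat s_n(w,w_1,w_2)-\hat s_n(w,w_1',w_2')|\le\kappa(\Re w)^{-2}\max_j|w_j-w_j'|.
\end{equation}
The function $s_n$ obeys the same bound. To see this, fix $n$, stack $N$ independent copies of the process, and observe them at $nN$ time points. The stacked process has spectral density $\I_N\otimes f_n$ and aspect ratio $c_n$. It satisfies A.1--A.3 as $N\to\infty$, because translation is continuous in $L^1$. The weight $g$ is a step function for the finer cells, and the fixed point is $\I_N\otimes\mbf T$. By Step 2, $s_n$ is on $\mbb H^3$ the limit as $N\to\infty$ of functions that satisfy \eqref{eq:lipw}. The bound extends to the boundary by the continuity in Lemma~\ref{lem:eq}.

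Consequently $\hat s_n-s_n\to0$ in probability at $(-iz,i,-i)$. That is, the difference of the Stieltjes transforms of $F_g^{(n)}$ and $F_{g,n}$ tends to zero at each $z\in\mbb C^+$. Comparing $s_n(y,i,-i)$ with $s_n(y,0,0)=1/y$ gives
\[
\int\frac{x^2}{x^2+y^2}\,dF_{g,n}(x)\le\frac\kappa y,
\]
so the $F_{g,n}$ are tight. Convergence of the L\'evy distance follows by passing to subsequences.

\medskip\noindent\emph{Step 4: Almost sure convergence.} Assume $g\ge0$ and \eqref{eq:tail}. Let $j_n=\lceil n^\beta\rceil$ with $1/(1+\delta)<\beta<1$. Let $\mbf X$ be the data matrix, and let $\mbf X'$ be its analogue with the lags $|\ell|>j_n$ omitted. Then $\sum_n\E\|\mbf X-\mbf X'\|_F^2/(np)<\infty$. For fixed $z$, the function $x\mapsto(x^2-z)^{-1}$ is Lipschitz. By the Hoffman--Wielandt inequality for singular values, the two Stieltjes transforms differ by at most $C\|\mbf X-\mbf X'\|_F/\sqrt{np}$. This tends to zero almost surely and in mean.

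Divide the innovations entering $\mbf X'$ into at most $n/j_n+3$ blocks of $j_n$ consecutive times. One block affects at most $3j_n$ columns of $\mbf X'$. By the rank inequality $\|F^{\mbf Y\mbf Y^*}-F^{\mbf Y'\mbf Y'^*}\|_\infty\le\operatorname{rank}(\mbf Y-\mbf Y')/p$ \citep[Theorem~A.44]{bs10}, it changes the Stieltjes transform by at most $Cj_n/p$. McDiarmid's inequality bounds the probability of a deviation $\varepsilon$ from the mean by $4\exp\{-\varepsilon^2n/(Cj_n)\}$, which is summable. Together with Step 3 this proves almost sure convergence. \qed

\subsection{Proof of Proposition~\ref{prop:memory}}

(a) Fix $g\in\mcal G_n$. Let $\mbf P$ remove the eigenvectors of $\boldsymbol\Gamma=\sum_\ell\mbf A_\ell\mbf A_\ell^*$ whose eigenvalues exceed $\sqrt n$. Its corank is at most $\kappa p/\sqrt n$. Put
\[
\mbf Y=n^{-1/2}\mbf P[\tilde X_1,\ldots,\tilde X_n]\mbf G=\sum_aZ_a\mbf B_a.
\]
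By \eqref{eq:Lam}, $\E|\hat V_n(g)-\mcal L(\mbf Y)|\le\kappa n^{-1/4}$. The coefficients of one scalar innovation in $X_1,\ldots,X_n$ are columns of distinct $\mbf A_\ell$. Hence $\mbf B_a\mbf B_a^*\preceq\mbf P\boldsymbol\Gamma\mbf P/n$ and $\|\mbf B_a\|\le n^{-1/4}$. By the Cauchy--Schwarz inequality, the joint covariance matrix of $\mbf PX_1,\ldots,\mbf PX_n$ has norm at most $n\|\mbf P\boldsymbol\Gamma\mbf P\|$. So \eqref{eq:B} holds with $\rho=\sqrt n$, and the Gaussian Poincar\'e inequality gives $\operatorname{Var}\mcal L(\mbf Y^\circ)\le\sqrt n/p$.

Let $\zeta(x)=\sqrt{1+x^2}-1$ and $\mcal H(\cdot)=\zeta\{\mcal L(\cdot)-\E\mcal L(\mbf Y^\circ)\}$. By \eqref{eq:deriv},
\[
|\partial^2_{\mbf B}\mcal H|\le\frac Cp\|\mbf B\|_F^2,\qquad
|\partial^3_{\mbf B}\mcal H|\le\frac Cp\|\mbf B\|_F^2\big(\|\mbf B\|+p^{-1/2}\|\mbf B\|_F\big).
\]
The last factor is $O(n^{-1/4})$ for $\mbf B=\mbf B_a$. The argument for \eqref{eq:lind} gives
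\[
\E\mcal H(\mbf Y)\le\E\mcal H(\mbf Y^\circ)+C\{\tau(M)+Mn^{-1/4}\},
\]
and the right-hand side tends to zero for $M=n^{1/8}$. Thus $\hat V_n(g)-\E\hat V_n^\circ(g)\to0$ in probability. Steps 1--3 of the preceding proof now apply with $\mcal U=\E\hat{\mcal U}^\circ$ and $s_n=\E\hat s_n^\circ$. For this $s_n$, the bound \eqref{eq:lipw} is immediate.

(b) Sufficiency is Theorem~\ref{thm:lsd}. For necessity, let $\gamma_j$ be the Fourier coefficients of $h_n$, and let $\boldsymbol\Gamma_n=(\gamma_{s-t})_{s,t\le n}$. The matrix $\mbf S_1$ has the law of $\mbf Z\boldsymbol\Gamma_n\mbf Z^T/n$, where $\mbf Z$ is a standard Gaussian $p\times n$ matrix. Hence $\E F_1^{(n)}$ has bounded fourth moment, and its second moment is
\[
\gamma_0^2+\frac{p+1}n\sum_j(1-|j|/n)_+\gamma_j^2.
\]
Apply this formula and Theorem~\ref{thm:lsd} to the stacked process of Step 3 above, and let $N\to\infty$. It follows that $F_{1,n}$ has bounded fourth moment and second moment $\gamma_0^2+c_n\sum_j\gamma_j^2$. If the L\'evy distance tends to zero, then so does the difference of the second moments. By Parseval's identity,
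\[
\omega_n(f_n)^2\le4\sum_j\min(1,|j|/n)\gamma_j^2\to0.
\]
\qed

\subsection{Proof of Corollary~\ref{cor:limit}}

Let $\mcal K_j$ be the Fej\'er kernel. By assumption, $\sup_n\tn{f_n-\mcal K_j*f_n}\to0$ as $j\to\infty$, and
\[
|L_{f_n}(\phi)-L_{f_n}(\mcal K_j*\phi)|\le\|\phi\|_\infty\tn{f_n-\mcal K_j*f_n}.
\]
The trigonometric polynomials of degree at most $j$ with values in $[0,s]$ form a compact set. On this set the $L_{f_n}$ are equi-Lipschitz. They converge pointwise because the ESDs converge and have bounded first moments. Hence $L_{f_n}\to L$ uniformly on $\{0\le\phi\le s\}$. Only functions $u$ with $\av{\chi(u)}\le C$ matter in \eqref{eq:LV}, so $V_{f_n}(sg)$ converges to the right-hand side of \eqref{eq:limit}.

The functions $k_{f_n}$ are uniformly integrable, being uniformly approximated in $L^1$ by the bounded functions $\mcal K_j*k_{f_n}$. The step functions with values $g(\theta_t)$ converge to $g$ almost everywhere. By \eqref{eq:Vlip} and Theorem~\ref{thm:logdet}, $\int\log(1+sx)\,d\E F_g^{(n)}(x)$ has the same limit. The distributions $\E F_g^{(n)}$ have bounded first moments, so they are tight and every limit point satisfies \eqref{eq:limit}. Differentiating \eqref{eq:limit} in $s$ determines the Stieltjes transform on the negative axis, so the limit point is unique. By Theorem~\ref{thm:lsd}, $F_{g,n}$ and $F_g^{(n)}$ have the same limit. \qed

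\subsection{Proof of Propositions~\ref{prop:inv} and \ref{prop:stab}}

For any $u$ with $1/2\le u\le1$, definition \eqref{eq:LV} gives $V_f(\phi/u)\le L_f(\phi)+c_n^{-1}\av{\chi(u)}$. To obtain equality, put
\[
\mbf T=(\I+\av{\phi f})^{-1},\qquad u=1-\phi e_{\mbf T},\qquad g=\phi/u.
\]
Since $0\le e_{\mbf T}\le c_nk_f$, we have $1/2\le u\le1$. Moreover $1/(1+ge_{\mbf T})=u$ and $ug=\phi$. Thus $\mbf T$ is the fixed point for $w=1$ and $\gamma=g$, and Lemma~\ref{lem:var} gives equality. If $f$ and $\phi$ are step functions, so is $u$. This proves Proposition~\ref{prop:inv}.

For Proposition~\ref{prop:stab}, let a bar denote averaging over cells, and put $k=k_f+k_{f'}$ and $\omega=\omega_n(f)+\omega_n(f')$. Then $\tn{f-\bar f}+\tn{f'-\bar f'}\le C\omega$. By \eqref{eq:Vlip}, replacing $f,f'$ by $\bar f,\bar f'$ changes both sides of the claim by at most $C\omega$. After this replacement, $\phi$ may be replaced by $\bar\phi$ without changing $L$.

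Let $\phi_1$ equal $\bar\phi$, except that it vanishes on the cells where $c_n\bar\phi\bar k>1/2$. On such a cell $\overline{\phi k}\le1/(4c_n)<\bar\phi\bar k/2$, and hence
\[
\bar\phi\bar k\le2\,\overline{\phi(\bar k-k)}\le\overline{|k-\bar k|}.
\]
Replacing $\bar\phi$ by $\phi_1$ therefore costs at most $\av{|k-\bar k|}\le C\omega$. Formula \eqref{eq:inv} applies to $(\bar f,\phi_1)$ and to $(\bar f',\phi_1)$, with both maxima taken over step functions $u$. For these $u$ we have $\phi_1/u\in\mcal G_n$, so the two maxima differ by at most $D_n(\bar f,\bar f')$. \qed

\subsection{Proof of Theorem~\ref{thm:cons}}

If $h_\lambda=h_{\lambda'}$ with $\lambda\ne\lambda'$, the Gaussian processes with $F_p=\delta_\lambda$ and $F_p=\delta_{\lambda'}$ have the same law. This proves the second claim.

Now let the map be injective. By \eqref{eq:oracle} and Theorem~\ref{thm:logdet}, $D_n(\hat f,f_n)\to0$ in probability, uniformly over the model. Since $W_1$ is bounded and metrizes the compact set of distributions on $\mbb K$, it suffices to prove the following. If $f_n,f_n'\in\mcal F_n$ satisfy $D_n(f_n,f_n')\to0$ along a subsequence, and their joint spectral distributions converge to $F$ and $F'$, then $F=F'$.

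The functions $k_n=k_{f_n}+k_{f_n'}$ converge in $L^1$ to $k=\int h_\lambda\,d(F+F')$. Fix $0\le\phi\le1$ and $M>0$, and put
\[
\phi_M=\phi\,\mbb I\{k\le M\},\qquad \phi_{M,n}=\phi_M\,\mbb I\{k_n\le2M\}.
\]
Then $\phi_{M,n}\to\phi_M$ in measure, and the $h_\lambda$ are uniformly integrable. Proposition~\ref{prop:stab} applies to $s\phi_{M,n}$ for all small $s>0$ and gives in the limit
\[
\int\log(1+s\av{\phi_Mh_\lambda})\,d(F-F')(\lambda)=0.
\]
Expanding in $s$ shows that the bounded variable $\av{\phi_Mh_\lambda}$ has the same moments, and hence the same law, under $F$ and $F'$. Letting $M\to\infty$ and rescaling, we find that the same is true of $\av{\phi h_\lambda}$ for every bounded $\phi\ge0$.

Let $\phi_1,\phi_2,\ldots$ be the indicators of the intervals with rational endpoints. Taking nonnegative linear combinations and using the uniqueness of Laplace transforms, we see that the sequence $(\av{\phi_ih_\lambda})_{i\ge1}$ has the same law under $F$ and $F'$. This sequence is a continuous injective function of $\lambda$ on a compact set. Hence $F=F'$. \qed

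\subsection{Proof of the upper bounds in Theorems~\ref{thm:rate} and \ref{thm:nc}}

For $s\in\mbb C^d$ and matrices $\mbf M_1,\ldots,\mbf M_d$, write $s\cdot\mbf M=\sum_is_i\mbf M_i$.

\begin{lemma}\label{lem:cont}
Let $\mbf M_i,\mbf M_i'\succeq0$, $i\le d$, have norm at most $H$. Suppose that $|\Lambda(s\cdot\mbf M)-\Lambda(s\cdot\mbf M')|\le\eta\le1$ for all $s\in[0,r]^d$. There are $C,a>0$, depending only on $d,H,r$, such that
\[
\frac1p\big|\tr e^{i\xi\cdot\mbf M}-\tr e^{i\xi\cdot\mbf M'}\big|\le C\eta^ae^{C|\xi|},\qquad\xi\in\mbb R^d.
\]
\end{lemma}

\begin{proof}
Let $R=1/(2dH)$, and assume without loss of generality that $r\le R/2$. The difference $G(s)=\Lambda(s\cdot\mbf M)-\Lambda(s\cdot\mbf M')$ extends by its power series to the polydisc $|s_i|<R$, where $|G|\le2$. We use the two-constants theorem \citep[Theorem~4.3.7]{r95} in the following form. A holomorphic function bounded by $2$ on the disc $|s|<R$ and by $2\eta$ on $[0,r]$ is bounded by $2\eta^{a_1}$ on $|s|\le R/2$, where $a_1>0$ depends only on $r/R$. Applying this to each variable in turn gives $|G|\le2\eta^a$ for $|s_i|\le R/2$, with $a=a_1^d$. Cauchy's estimate for $t\mapsto G(t\xi)$ yields
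\[
\frac1p\big|\tr(\xi\cdot\mbf M)^j-\tr(\xi\cdot\mbf M')^j\big|\le2j\eta^a(2|\xi|/R)^j,\qquad j\ge1.
\]
Summing the exponential series proves the lemma.
\end{proof}

Suppose that two distributions $\mu,\mu'$ on a fixed bounded subset of $\mbb R^d$ have characteristic functions that differ by at most $C\eta^ae^{C|\xi|}$. We claim that
\begin{equation}\label{eq:W}
W_1(\mu,\mu')\le C/\log(2/\eta).
\end{equation}
Let $\varphi$ be $1$-Lipschitz. After subtracting a constant and modifying $\varphi$ outside the bounded set, we may assume $\|\varphi\|_{L^1}\le C$. Let $\zeta$ be a Schwartz function with integral one whose Fourier transform is supported in the unit ball, and put $\zeta_T(x)=T^d\zeta(Tx)$. Then $\|\varphi-\varphi*\zeta_T\|_\infty\le C/T$. By Fourier inversion, $|\int\varphi*\zeta_T\,d(\mu-\mu')|\le CT^d\eta^ae^{CT}$. Taking $T$ to be a small multiple of $\log(2/\eta)$ gives \eqref{eq:W}.

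In both theorems $\sup_{f\in\mcal F_n}\omega_n(f)=O(n^{-\delta})$. Put
\[
\eta=D_n(\hat f,f_n)+C\sup_{f\in\mcal F_n}\omega_n(f)+1/n.
\]
By \eqref{eq:oracle} and Theorem~\ref{thm:logdet}, $\E\eta=O(n^{-\alpha})$ for some $\alpha>0$. Thus $\eta\le n^{-\alpha/2}$ outside an event of probability $O(n^{-\alpha/2})$. The losses are bounded, so this event can be neglected.

For Theorem~\ref{thm:rate}(a), let $\mbf M_i=\av{\phi_if_n}$ and $\mbf M_i'=\av{\phi_i\hat f}$. By B.2, Proposition~\ref{prop:stab} applies to $\sum_is_i\phi_i$ for all $s\in[0,r]^d$, where $r$ is a small constant. So the hypothesis of Lemma~\ref{lem:cont} holds. The normalized traces in that lemma are the characteristic functions of $x(\lambda)=(\av{\phi_ih_\lambda})_{i\le d}$ under $F_p$ and $\hat F$. By B.2 the map $x$ has a Lipschitz inverse. Hence \eqref{eq:W} gives $W_1(\hat F,F_p)\le C/\log n$.

For Theorem~\ref{thm:nc}, use the same argument with $d=2$, with $\phi_1,\phi_2$ the positive and negative parts of $\phi$, and with $\xi=(t,-t)$. The normalized traces are then the characteristic functions of $F^{\av{\phi f_n}}$ and $F^{\av{\phi\hat f}}$. Apply \eqref{eq:W} in dimension one, and note that the constants do not depend on $\phi$. \qed

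\subsection{Proof of the lower bounds in Theorems~\ref{thm:rate} and \ref{thm:nc}}

Let $\boldsymbol\Gamma_a$ be the $n\times n$ Toeplitz matrix of $h_{\lambda_0+a\mbf e}$. The matrix $\boldsymbol\Gamma_0$ is positive definite. Put $\mbf E_a=\boldsymbol\Gamma_0^{-1/2}\boldsymbol\Gamma_a\boldsymbol\Gamma_0^{-1/2}-\I$. By B.3, $\mbf E_a$ is a power series in $a$ without constant term, whose $j$th coefficient has norm at most $\|b_j\|_\infty\le C^j$. Fix $\varepsilon>0$ such that $\varepsilon^2\le\min\{1/2,p/(8n)\}$ for all large $n$. There is then an $R\in(0,a_0]$, independent of $n$, such that $\|\mbf E_a\|\le\varepsilon$ for all complex $|a|\le R$. Put $r=R/2$ and $J=\lceil2\log_2p\rceil$.

\medskip\noindent\emph{The priors.} For $\iota\in\{0,1\}$, let $\mu_\iota$ be the law of $r\cos\{(2l+\iota)\pi/J\}$, where $l$ is uniform on $\{0,\ldots,J-1\}$. Let $T_j$ be the Chebyshev polynomials. The integral $\int T_j(a/r)\,d\mu_\iota(a)$ equals $0$ for $1\le j<J$ and $(-1)^\iota$ for $j=J$. So $\mu_0$ and $\mu_1$ have the same moments of order less than $J$. The polynomial
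\[
Q(a)=\frac r2\Big\{\frac{T_J(a/r)}J-\frac{T_{J-2}(a/r)}{J-2}\Big\}
\]
has derivative $T_{J-1}(a/r)$. It is therefore $1$-Lipschitz on $[-r,r]$, and $\int Q\,d(\mu_0-\mu_1)=r/J$. Extend $Q$ by constants outside $[-r,r]$.

Let $p_1=\lfloor p/2\rfloor$. Under prior $\iota$, the matrix $\mbf U=[v_1,\ldots,v_p]$ is Haar distributed on the orthogonal group, and $\lambda_j=\lambda_0+a_j\mbf e$. Here $a_1,\ldots,a_{p_1}$ are iid with law $\mu_\iota$ and independent of $\mbf U$, and $a_j=0$ for $j>p_1$. Given these variables, the rows $v_j^T\mbf X\boldsymbol\Gamma_0^{-1/2}$ are independent with laws $N(0,\I+\mbf E_{a_j})$.

\medskip\noindent\emph{The two laws of the data are close.} Change the law of the $a_j$ from $\mu_0$ to $\mu_1$ one index at a time. At step $j$, reveal the pairs $(a_l,v_l)$ with $l\le p_1$ and $l\ne j$. This can only increase the total variation distance. The component of the data in the span of these $v_l$ has the same conditional law under both hypotheses and is independent of the rest. The orthogonal component is a $p'\times n$ matrix, where $p'=p-p_1+1\ge p/2$. Given $a=a_j$ and $v=v_j$, it is Gaussian with covariance $\I+vv^T\otimes\mbf E_a$, and $v$ is uniform on the unit sphere of $\mbb R^{p'}$.

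Let $\mathsf L_a$ be the density of this component with respect to the standard Gaussian law, averaged over $v$. For symmetric $\mbf A,\mbf B$ of norm less than one, the densities of $N(0,\I+\mbf A)$ and $N(0,\I+\mbf B)$ with respect to $N(0,\I)$ have inner product $\det(\I-\mbf A\mbf B)^{-1/2}$ in $L^2(N(0,\I))$. With $v'$ an independent copy of $v$, it follows that
\[
\Psi(a,a'):=(\mathsf L_a,\mathsf L_{a'})_{L^2}=\E\det\{\I-(v^Tv')^2\mbf E_a\mbf E_{a'}\}^{-1/2}.
\]
The right-hand side is holomorphic for $|a|,|a'|<R$. Since $\E(v^Tv')^{2l}\le(2l-1)!!/p'^l$, it satisfies
\[
|\Psi|\le\E\{1-\varepsilon^2(v^Tv')^2\}^{-n/2}\le\E e^{n\varepsilon^2(v^Tv')^2}\le(1-2n\varepsilon^2/p')^{-1/2}\le\sqrt2.
\]
The coefficient of $a^ia'^l$ in $\Psi$ is therefore at most $\sqrt2R^{-i-l}$ in modulus. The $i$th moments of $\mu_0$ and $\mu_1$ agree for $i<J$ and differ by at most $2r^i$ otherwise. Hence
\[
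\Big\|\int\mathsf L_a\,d(\mu_0-\mu_1)(a)\Big\|_{L^2}^2\le\sqrt2\Big(\sum_{i\ge J}2\cdot2^{-i}\Big)^2=16\sqrt2\cdot4^{-J}.
\]
Each step thus costs at most $3\cdot2^{-J}$ in total variation. The laws of the data under the two priors are within $3p_12^{-J}\le3/p$ of each other.

\medskip\noindent\emph{The targets are separated.} The functional $\Theta(F)=\int Q\{\mbf e^T(\lambda-\lambda_0)\}\,dF(\lambda)$ depends only on the marginal of $F$ in the direction $\mbf e$, and it is $1$-Lipschitz with respect to $W_1$. Under the two priors, $\Theta(F_p)$ has variance $O(1/p)$, and its means differ by $p_1r/(pJ)\ge r/(3J)$. By Chebyshev's inequality it lies within $r/(12J)$ of its mean with probability $1-o(1)$.

Given an estimator $\tilde F$, consider the test that selects the prior whose mean is closer to $\Theta(\tilde F)$. Apart from an event of probability $o(1)$, this test is correct whenever the error of $\tilde F$ is less than $r/(12J)$. The two error probabilities of any test sum to at least $1-3/p$. Under one of the priors, the error of $\tilde F$ is therefore at least $r/(12J)$ with probability at least $1/2-o(1)$. Hence $R_n(\tilde F)\ge r/(25J)$ for large $n$, and the same bound holds for the marginal. This proves Theorem~\ref{thm:rate}(b).

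Finally, the class in Theorem~\ref{thm:nc} contains the model with $h_\lambda\equiv\lambda$ and $\mbb K=[H/2,H]$, for which $F^{\av{f_n}}=F_p$. The lower bound in that theorem follows. \qed

\end{document}
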